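\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\textbf{Recurrence for quenched random Lorentz tubes\\
without invariant manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Seri, Lenci, Degli
Esposti and Cristadoro that almost every quenched random Lorentz tube
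in $\R^d$ is recurrent. An integration by parts shows that the set of
trajectories with drift above a given level has finite perimeter. The
flow would expand this perimeter exponentially, so it is zero, and time
reversal then forces the drift to vanish. No invariant manifolds, local
ergodic theorem or algebraic geometry are used.
\end{abstract}

\section{Introduction}

A Lorentz tube is a billiard in a region of $\R^d$ that is unbounded
along one axis only. One may picture an infinite pipe assembled from
identical cells, each holding a few convex obstacles, and a point
particle that is reflected elastically by the obstacles and the wall.
If the contents of the cells are drawn at random once and for all, the
tube is called \emph{quenched random}. Its invariant measure is
infinite, so the first question is whether the particle comes back.

Seri, Lenci, Degli Esposti and Cristadoro \cite[Thm.~2.1]{slec} showed
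that it does in almost every tube, extending the planar result of
\cite{cls}. They construct stable and unstable manifolds and prove
absolute continuity. They then adapt the Sinai--Chernov local ergodic
theorem \cite{sc,kss}, in the version for algebraic scatterers of
\cite{bcst}, deduce that the environment seen from the particle is
ergodic, and apply a recurrence theorem for cocycles \cite{at}. We know
of no other proof. For the present state of the recurrence problem see
\cite[Rem.~4.5]{cl}.

This note replaces that chain by two observations on the set of
trajectories whose drift exceeds a given number.
\begin{enumerate}
\item Membership in the set can be read from the future, and also from
the past. Pairing the two descriptions and integrating by parts shows
that the set has bounded perimeter per cell.
\item The boundary of the set is invariant, and its area grows
exponentially in one direction of time. The room available in a tube
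grows linearly, so the perimeter is zero.
\end{enumerate}
Thus the set is unchanged when velocities are reversed, and the drift
must vanish. All dynamical estimates are made along finite pieces of
trajectory. We take from the literature only Birkhoff's theorem, the
formulas for the linearized billiard flow, and textbook geometric
measure theory. The theorem on ergodicity and $K$-mixing of recurrent
tubes \cite[Thm.~2.3]{slec} is a separate statement, which we neither
use nor reprove.

Several ideas are borrowed. The point of view of the particle is used
as in \cite{cls,slec}. The passage from zero drift to recurrence is
classical \cite{at}, and reversibility is used in \cite{ks}, together
with ergodicity, to show that a drift vanishes. The first observation
is a substitute for Hopf's argument. Its differential forms are
finite-time analogues of the currents of Ruelle and Sullivan \cite{rs},
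and its integration by parts is that of the div--curl lemma of Murat
and Tartar \cite{mu}. The monotone quadratic form and the alignment of
singularities are standard \cite{lw}, and our sum over singularities is
akin to the tail bound of \cite{sc}. The closest precedent for the
second observation is due to Chernov and Sim\'anyi \cite{cs}, who showed
that \emph{smooth} invariant hypersurfaces expand. What seems to be new
is the perimeter bound, which lets their mechanism act on a set that is
a priori only measurable.

Section~\ref{s2} states the theorem. Section~\ref{s3} proves it from
two propositions, which are established in Section~\ref{s4}.

\section{Mathematical formulation of the result}\label{s2}

Let $d\ge2$ and $m:=d-1$. Let $C_0\subset\R^d$ be a polytope with two
facets $G^1,G^2$, the \emph{gates}, such that $G^2=\tau G^1$ for a
translation $\tau$. The tube is the union of the \emph{cells}
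$C_n:=\tau^nC_0$. A sequence $\ell\in\Omega^\Z$, with law $\Pi$, places
in $C_n$ disjoint closed convex scatterers $\tau^nO_i(\ell_n)$,
$1\le i\le N$, which depend measurably on $\ell_n$ and may be empty.
Removing them from the tube leaves the table $Q=Q_\ell$. The billiard
flow $\phi^t$ on $Q\times S^{d-1}$ preserves the Liouville measure. We
write $o$ for the unit normal to $\partial Q$ pointing into $Q$, and
$I(q,v):=(q,-v)$.

The hypotheses are those of \cite{slec}. All constants are independent
of $\ell$ and of the cell.
\begin{itemize}
\item[(A1)] $\Pi$ is invariant and ergodic for the shift $\sigma$.
\item[(A2)] The boundary of a scatterer consists of at most $K_1$
compact, connected, uniformly $C^3$ pieces of algebraic varieties,
meeting only along their borders.
\end{itemize}
The walls of the tube count as flat pieces. The borders of the pieces
are called \emph{edges}. They have codimension at least two, by which
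we mean that they lie in countably many $C^1$ submanifolds of dimension
at most $d-2$. A portion of trajectory is \emph{regular} if it meets no
edge and is nowhere tangent to $\partial Q$, and \emph{singular}
otherwise.
\begin{itemize}
\item[(A3)] Each piece is either flat or \emph{dispersing}, the latter
meaning that its second fundamental form satisfies
$0<k_m\le\mathbf k\le k_M$.
\item[(A4)] A portion of trajectory of length $L$ has at most $K_3$
collisions. At least one of them is \emph{good}: it is on a dispersing
piece, and the outgoing velocity satisfies $v\cdot o>\eps$. Here
$\eps>0$.
\item[(A5)] Almost surely, for all $i,j\in\{1,2\}$, some regular
trajectory enters $C_0$ by $G^i$ and exits by $G^j$.
\end{itemize}
For a dispersing piece $B$, let
$\cM_B:=\{(q,v):q\in B,\ v\cdot o\ge\eps\}$, with its natural Riemannian
metric, and let $\cM:=\bigcup_B\cM_B$. The singularity set
$\cS_B\subset\cM_B$ consists of the points whose trajectory meets an
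edge, a tangency or a dispersing collision with $v\cdot o=\eps$, no
later than its next return to $\cM$.
\begin{itemize}
\item[(A6)] For small $\delta$, the $\delta$-neighborhood of $\cS_B$ in
$\cM_B$ has volume at most $K_4\delta$.
\end{itemize}

\begin{theorem}\label{main}
Assume \emph{(A1)--(A6)}. For $\Pi$-a.e.\ $\ell$ the flow is Poincar\'e
recurrent: almost every point of any measurable set returns to that set
at arbitrarily large times.
\end{theorem}

\begin{remark}
The proof does not use (A5), the algebraicity in (A2), or the
ergodicity in (A1). Shift invariance of $\Pi$ is enough.
\end{remark}

\section{Flow of the proof}\label{s3}

We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on $C_0$,
the constants above, and the parameter $r$ of the windows defined
below. By convexity, the scatterers in a cell have total area
$\lesssim1$. A ball of radius $t$ meets $\lesssim1+t$ cells.

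\paragraph{The drift.}
Let $N_n(x)$ be the index of the cell containing the piece on which $x$
makes its $n$-th dispersing collision. For $\Pi$-a.e.\ $\ell$ and
a.e.\ $x$,
\begin{equation}\label{drift}
D(x):=\lim_{n\to\infty}N_n(x)/n\quad\text{exists, and}\quad D(Ix)=-D(x).
\end{equation}
Indeed, let $T$ be the map from one dispersing collision to the next.
It preserves $d\mu=(v\cdot o)\,dq\,dv$. The measure
$\Pi(d\ell)\mu(dx)$ is also preserved by
$(\ell,x)\mapsto(\sigma\ell,\tau^{-1}x)$, which commutes with $T$. On
the quotient by this action, $T$ is an invertible transformation of a
finite measure space, and the change of cell index in one step is a
bounded function. Its forward and backward Birkhoff averages exist and
agree, which is \eqref{drift}.

Randomness plays no further role, and we fix such an $\ell$. Take $a>0$
such that $\{D=a\}$ is null; this excludes only countably many values.
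Put
\[
f:=1_{\{D>a\}},\qquad f_n^+:=1_{\{N_n>an\}},\qquad
f_n^-:=1_{\{N_n\circ I<-an\}}.
\]
Then $f$ is constant along trajectories, and $f_n^\pm\to f$ almost
everywhere.

\paragraph{Windows.}
Take $r>0$ and a flat open $m$-dimensional disc $\Delta$ of radius $1$,
with unit normal $e$. They define the \emph{window}
\[
W:=\{(q,v):\ q\in\Delta,\ v\cdot e>1/2,\
q+sv\in\operatorname{int}Q\text{ for }|s|\le r\}.
\]
In the coordinates $y:=q\in\Delta$ and $p:=v-(v\cdot e)e$, this is an
open subset of $\R^{2m}$, and the flux measure is $dy\,dp$. Transport
along a regular trajectory, from a window to another window or to a
dispersing piece, is locally a symplectic $C^2$ diffeomorphism. Two
visits of a trajectory to $W$ are more than $r$ apart in time.

Let $W_n\subset W$ be the open set, of full measure, where the
trajectory is regular up to and including its $n$-th dispersing
collision. The function $f_n^+$ is locally constant on $W_n$. Our main
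estimate is the following.

\begin{proposition}\label{forms}
Let $W'\subset W$ be compact and $n>K_3$. There are a $C^1$ field $S$
of symmetric matrices on $W_n$, with $1\lesssim S\lesssim1$, and a $C^1$
function $\chi:W\to[0,1]$ that vanishes near $W'\setminus W_n$, such that
\[
\int_{W'}(1-\chi)\le\frac1n,\qquad\int_{W'}|d(\chi\omega)|\lesssim1,
\qquad\text{where }\ \omega:=\bigwedge_{i=1}^m(dp+S\,dy)_i .
\]
\end{proposition}

Let $\nabla f$ be the distributional gradient of $f|_W$. Its total
variation $|\nabla f|(W)$ is the perimeter of $\{D>a\}$ in $W$.

\begin{proposition}\label{bv}
In every window, $\nabla f$ is a measure and $|\nabla f|(W)\lesssim1$.
\end{proposition}

\begin{proof}
Let $\zeta\in C_c^\infty(W)$ with $0\le\zeta\le1$, and let $W'$ be a
compact neighborhood of its support. Proposition~\ref{forms} gives
$\chi^+$ and $\omega^+=\bigwedge(dp+S\,dy)_i$. Applying it to the window
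$IW$ and pulling back by $I(y,p)=(y,-p)$ gives $\chi^-$ and
$\omega^-=\bigwedge(dp-U\,dy)_i$, with $1\lesssim U\lesssim1$. Set
\[
F:=f_n^+\chi^+\omega^+,\qquad G:=(1-f_n^-)\chi^-\omega^- .
\]
As $f_n^\pm$ are locally constant, $F$ and $G$ are $C^1$ near $W'$, and
\[
|F|+|G|\lesssim1,\qquad\int_{W'}(|dF|+|dG|)\lesssim1 .
\]
Denote translation by a small $h\in\R^{2m}$ by a subscript:
$G_h(x):=G(x+h)$. Cartan's formula gives
$\frac{d}{ds}G_{sh}=\iota_h\,dG_{sh}+d\,\iota_hG_{sh}$. Wedge with
$\zeta F$, integrate, and move the last $d$ onto $\zeta F$ by Stokes'
theorem. The result is
\[
\Big|\int\zeta F\wedge G_h-\int\zeta F\wedge G\Big|\lesssim
|h|\Big(1+\int_0^1\!\!\int|d\zeta|\,|F|\,|G_{sh}|\,ds\Big).
\]
Now $\omega^+\wedge\omega_h^-=\det(S+U_h)\,dy\wedge dp$, and this
determinant lies between two positive constants. Let $n\to\infty$. The
integral of $\zeta F\wedge G$ tends to $0$, because $f(1-f)=0$. Hence
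\[
\int\zeta f(1-f_h)\lesssim
|h|\Big(1+\int_0^1\!\!\int|d\zeta|\,f(1-f_{sh})\,ds\Big).
\]
The double integral tends to $0$ with $h$. The same argument applies to
$1-f$. Adding the two estimates,
\[
\limsup_{h\to0}\frac1{|h|}\int\zeta\,|f_h-f|\lesssim1,
\]
with a constant independent of $\zeta$. Therefore
$|\int f\nabla\varphi|\lesssim\sup|\varphi|$ for all
$\varphi\in C_c^\infty(W)$.
\end{proof}

Hyperbolicity improves this bound to the following.

\begin{proposition}\label{zero}
In every window, $\nabla f=0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Every point of $\operatorname{int}Q\times S^{d-1}$ belongs to a window,
so it has a neighborhood on which $f$ is a.e.\ constant. Since
$S^{d-1}$ is connected, $f\circ I=f$ a.e. By \eqref{drift}, the disjoint
sets $\{D>a\}$ and $\{D<-a\}$ then coincide modulo null sets, so both
are null. Letting $a\to0$ gives $D=0$ a.e. By (A4), this means that
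$|q(t)|=o(t)$ along almost every trajectory.

Let $E$ be measurable, and let $E_0$ be the set of its points that do
not return to $E$ at any positive integer time. If $E_0$ is not null,
Egorov's theorem gives a bounded $E_1\subset E_0$ of positive measure on
which $|q(k)|=o(k)$ uniformly. The sets $\phi^1E_1,\dots,\phi^nE_1$ are
disjoint, have the same measure and lie in $o(n)$ cells, which is
impossible. So $E_0$ is null. Every point of $E$ outside
$\bigcup_{k\ge0}\phi^{-k}E_0$ returns at infinitely many integer times.
\end{proof}

\section{The detailed arguments}\label{s4}

\subsection*{Jacobi fields}

A tangent vector $Y=(\delta y,\delta p)$ to a window defines a variation
of a trajectory. Let $\xi(t)$ be the component of the variation of
position orthogonal to the velocity, and let $\eta(t)$ be the variation
of velocity. We recall the standard rules; see, e.g., \cite[\S2]{cs}.
In free flight, $\dot\xi=\eta$ and $\dot\eta=0$. At a collision, let $R$
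be the reflection, $c:=v^+\!\cdot o$, and $\delta q$ the variation of the
collision point. Then $\xi^\pm$ is the orthogonal projection of
$\delta q$ onto $(v^\pm)^\perp$, and
\begin{equation}\label{theta}
\xi^+=R\xi^-,\qquad\eta^+=R\eta^-+\Theta\xi^+,\qquad
\xi^+\!\cdot\Theta\xi^+=2c\,\delta q\cdot\mathbf k\,\delta q,
\end{equation}
with $\Theta$ symmetric. As $c|\delta q|\le|\xi^+|\le|\delta q|$, we have
$2ck_m\le\Theta\le2k_M/c$ at a dispersing collision.

The symplectic form $[Y,Y']:=\eta\cdot\xi'-\xi\cdot\eta'$ is conserved.
The quantity
\[
\cL:=\xi\cdot\eta=\tfrac12\tfrac{d}{dt}|\xi|^2
\]
is nondecreasing: it has derivative $|\eta|^2$ in flight and jumps by
$\xi^+\!\cdot\Theta\xi^+$ at a collision. In a window,
$\cL=\delta y\cdot\delta p$, and $|\xi|$, $|\eta|$ are comparable to
$|\delta y|$, $|\delta p|$ respectively.

\begin{lemma}\label{hyp}
There is $\lambda>0$ with the following property. If a trajectory is
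regular on $[s,t]$ and $\cL(s)\ge0$, then
$\cL(t)\gtrsim e^{2\lambda(t-s)}\cL(s)$. If also $t\ge s+L$, then
$|\xi(t)|^2\lesssim\cL(t)$. The same holds backward in time for $-\cL$.
\end{lemma}

\begin{proof}
On $[s,t]$ the function $|\xi|$ is nondecreasing, and a good collision
raises $\cL$ by at least $2\eps k_m|\xi|^2$. We have
$|\xi(s+L)|^2\ge2L\cL(s)$, so a good collision in $[s+L,s+2L]$ gives
$\cL(s+2L)\ge(1+4\eps k_mL)\cL(s)$. Iteration proves the first claim.
For the second, take a good collision at a time $t'\in[t-L,t]$. Then
$|\xi(t)|^2\le|\xi(t')|^2+2L\cL(t)\lesssim\cL(t)$.
\end{proof}

\subsection*{Singular trajectories}

Let $Z\subset W$ be the set of points whose forward trajectory is
singular, and let $t(x)$ be the time of the first singular event. Write
$\cH$ for $(2m-1)$-dimensional Hausdorff measure.

\begin{lemma}\label{sing}
Up to an $\cH$-null set, $Z$ is a countable disjoint union of Borel sets
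$Z_j$, each contained in a $C^1$ hypersurface $\Sigma_j$ of finite area,
with the following properties.
\begin{itemize}
\item[(a)] At $x\in Z_j$, the hypersurface $\Sigma_j$ has conormal
$[J_x,\cdot\,]$, where $J_x$ is a Jacobi field with $\xi=0$ and $|\eta|=1$
on arrival at time $t(x)$. At time $0$, $\cL(J_x)<0$.
\item[(b)] Let $|J_x|$ be the norm at time $0$. The measure
$d\kappa:=d\cH/|J_x|$ on $Z$ satisfies
$\kappa\{k\le t(x)<k+1\}\lesssim k+1$ for all integers $k\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Transport to the flight that ends at time $t(x)$ is a local
diffeomorphism into the $2m$-dimensional space of oriented lines, and
countably many such maps account for all of $Z$. The resulting line
passes through an edge or is tangent to a piece. Such lines are
parametrized, in a $C^1$ way, by the manifolds
$(\text{edge})\times S^{d-1}$ and by the unit tangent bundles of the
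pieces, all of dimension at most $2m-1$. By the area formula, the points
where the rank is less than $2m-1$ have an $\cH$-null image. The other
points give countably many $C^1$ hypersurfaces.

At the singular event, let $w$ be a unit vector orthogonal to $v$ and to
the edge, or let $w=o$ for a tangency. Every variation within the
hypersurface has $w\cdot\xi=0$ at that event. So the conormal is
$[J_x,\cdot\,]$, where $J_x=(0,w)$ at time $t(x)$. For this field the
function $t\mapsto|\xi(t)|$ is convex: in flight it is the norm of an
affine function, and at collisions its derivative $\cL/|\xi|$ jumps
upward. The derivative is $-1$ at $t(x)$. Hence
\begin{equation}\label{eta}
\cL<0\quad\text{and}\quad|\eta|\ge1\qquad\text{at all earlier times.}
\end{equation}

(b) By time reversal, the points with a singular past lie, up to an
$\cH$-null set, on hypersurfaces whose conormals have $\cL>0$. Two $C^1$
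hypersurfaces are tangent at $\cH$-a.e.\ common point, so
$\cH$-a.e.\ $x\in Z$ has a regular past. By (A4), such an $x$ has a last
visit $z$ to $\cM$ before time $t(x)$, possibly at a negative time. This
$z$ lies in some $\cS_B$ and is based in the interior of $B$. On
$\{k\le t(x)<k+1\}$, the map $x\mapsto z$ is at most $(1+1/r)$-to-one and
reaches $\lesssim k+1$ pieces $B$.

The measure $\kappa$ is the quotient of the flux measure by the covector
$[J_x,\cdot\,]$, so it is preserved by transport. At $z$ this covector
has norm at least $\eps|\eta|\ge\eps$, as one sees by testing it on
vectors with $\delta v=0$. Thus $\kappa\lesssim\cH$ there.

Finally, consider the points of $\cS_B$ based in a compact subset of the
interior of $B$. For small $\delta$, the $\delta$-balls of $\cM_B$ around
them have volume $\gtrsim\delta^{2m}$. By (A6), a $2\delta$-separated set
of such points has $\lesssim\delta^{1-2m}$ elements. So the part of
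$\cS_B$ based in the interior of $B$ has $\cH$-measure $\lesssim1$, and
(b) follows.
\end{proof}

\subsection*{Proof of Proposition~\ref{zero}}

We use two facts about a function $f$ of bounded variation
\cite[Lem.~3.76, Thm.~3.77]{afp}. The measure $\nabla f$ vanishes on
$\cH$-null sets, and its restriction to a $C^1$ hypersurface is normal to
that hypersurface.

By polar decomposition, $\nabla f=[J,\cdot\,]\,|\nabla f|$ for a Borel
field $J$ of unit vectors. Let $\Psi$ be a transport map between open
subsets of two windows. It is symplectic and $f\circ\Psi=f$. A change of
variables therefore gives, for Borel sets $E'$ in its domain,
\begin{equation}\label{cov}
|\nabla f|(\Psi E')=\int_{E'}|d\Psi(J)|\;d|\nabla f| .
\end{equation}

Let $E:=\{x\in W:\cL(J(x))\ge0\}$. By the two facts and
Lemma~\ref{sing}(a), $|\nabla f|(E\cap Z)=0$. For $x\in E\setminus Z$, let
$\cL_x(t)$ be the value of $\cL$ at time $t$ on the Jacobi field of
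$J(x)$. It is positive after the first dispersing collision, and then
grows exponentially by Lemma~\ref{hyp}.

Every regular portion of trajectory of length $L$ contains a free flight
of length $5r_0:=L/(K_3+1)$. Choose finitely many unit vectors $e$ such
that each $v$ has $v\cdot e>1/2$ for one of them. For each $e$, take
hyperplanes orthogonal to $e$ at spacing $r_0$, and cover each by a
regular grid of unit discs. The corresponding windows, with parameter
$r_0$, form a family that is visited by every regular portion of length
$L$. Only $\lesssim1+t$ of them can be reached from $W$ by time $t+L$.

Send $x\in E\setminus Z$ to its first visit to this family during
$[t,t+L]$. This map is made of countably many restrictions of transport
maps $\Psi$, and is at most $(1+L/r)$-to-one. By monotonicity,
$\cL_x(t)\le|d\Psi(J)|^2$. So \eqref{cov} and Proposition~\ref{bv} give
\[
\int_{E\setminus Z}\cL_x(t)^{1/2}\,d|\nabla f|\lesssim1+t .
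\]
Divide by $t$ and let $t\to\infty$. Fatou's lemma yields
$|\nabla f|(E)=0$. The same argument backward in time applies to
$\{\cL(J)\le0\}$. \qed

\subsection*{Proof of Proposition~\ref{forms}}

For $x\in W_n$ and $1\le k\le n$, denote by $t_k$, $q_k$, $o_k$, $v_k$,
$c_k$, $R_k$, $\Theta_k$ the time, point, normal, outgoing velocity,
cosine, reflection and operator \eqref{theta} of the $k$-th dispersing
collision. Put $t_0=0$, $q_0=y$, $v_0=v$, $c_0=1$ and
$u_k:=t_{k+1}-t_k$. Terms with a collision index above $n$ are omitted
from all sums. The flat reflections are locally constant isometries, so
in local computations we remove them by unfolding.

\paragraph{The form.}
We take for $\omega$ a multiple of the pull-back of the volume form of
$S^{d-1}$ by the map $x\mapsto v_n$. Choose isometries
$X_k:\R^m\to v_k^\perp$ with $X_{k-1}=R_kX_k$. In these frames, the
differential of $v_n$ acts on $(\xi(0),\eta(0))$ as
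\begin{equation}\label{prod}
(0\ \ 1)\,\sK_n\sP_{n-1}\cdots\sK_1\sP_0,\qquad
\sP_k=\begin{pmatrix}1&u_k\\0&1\end{pmatrix},\quad
\sK_k=\begin{pmatrix}1&0\\\Theta_k&1\end{pmatrix},
\end{equation}
where the blocks are $m\times m$. By induction, the left part of this
product, up to and including $\sP_k$, is an invertible matrix times
$(A_k\ \ 1)$, where
\[
A_n=0,\qquad A_k=\big(u_k+(A_{k+1}+\Theta_{k+1})^{-1}\big)^{-1}.
\]
Thus $0\le A_k\le1/u_k$ and $A_k\le A_{k+1}+\Theta_{k+1}$. Of any $K_3+1$
consecutive numbers $u_k$, one is at least $L/(K_3+1)$. Hence
\begin{equation}\label{A}
\|A_k\|\lesssim b_k:=\sum_{i=k}^{k+K_3}c_i^{-1}.
\end{equation}

The kernel of $dv_n$ is $\{\eta(0)=-A_0\xi(0)\}$. In the coordinates of
$W$ it is $\{\delta p=-S\,\delta y\}$, with $S$ symmetric and
$\delta y\cdot S\,\delta y=\xi(0)\cdot A_0\xi(0)$. This defines $S$, and
$S\lesssim1$ because $u_0>r$. A Jacobi field in the kernel has $\cL=0$
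just after $t_n$, so $\cL\le0$ before. As $t_n>L$, Lemma~\ref{hyp} gives
$|\xi(0)|^2\lesssim|\cL(0)|$, that is, $S\gtrsim1$.

Let $Y_1,\dots,Y_m$ be the vectors of the kernel whose $\delta y$ are the
coordinate vectors. For a covector $\alpha$, put
$\|\alpha\|_*:=\max_i|\alpha(Y_i)|$. Substituting $dp=-S\,dy$ in $\alpha$
does not change $\alpha\wedge\omega$, so
$|\alpha\wedge\omega|\lesssim\|\alpha\|_*$. Moreover,
$\omega=\pm\cJ^{-1}v_n^*\mathrm{vol}$ with
$\cJ:=|\det\partial v_n/\partial p|$, and $v_n^*\mathrm{vol}$ is closed.
Therefore
\begin{equation}\label{two}
|d(\chi\omega)|\lesssim\|d\log\cJ\|_*+\|d\chi\|_* .
\end{equation}
We bound the integrals of these two terms in turn.

For the Jacobi field of any $Y_i$, Lemma~\ref{hyp} and the monotonicity
of $|\xi|$ give
\begin{equation}\label{decay}
|\cL(t)|+|\xi(t)|^2\lesssim e^{-2\lambda t},\qquad0\le t\le t_n .
\end{equation}
The jump of $\cL$ at $t_j$ is at least $2c_jk_m|\delta q_j|^2$, and
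$t_j\ge L(j/K_3-1)$. So, with $\theta:=e^{-\lambda L/K_3}<1$,
\begin{equation}\label{dq}
|\delta q_j|\lesssim\theta^jc_j^{-1/2},\qquad0\le j\le n .
\end{equation}

\paragraph{The Jacobian.}
Let $\delta$ denote differentiation along a curve tangent to $Y_i$ in a
level set of $v_n$, with $X_n$ held constant. Put
$a_k:=\sum_{j\ge k}|\delta q_j|$. From $X_{k-1}=R_kX_k$ and
$v_{k-1}=R_kv_k$ we see that the variations of $X_k$, $v_k$, $o_k$, $c_k$
and $u_k$ are all $\lesssim a_k$.

We claim that, as quadratic forms in the frame $X_k$,
\begin{equation}\label{dtheta}
\pm\,\delta\Theta_k\lesssim(a_k/c_k)\,\Theta_k .
\end{equation}
For fixed $z\in\R^m$, let $w$ be the component of $X_kz$ tangent to the
scatterer. By \eqref{theta},
$z\cdot\Theta_k^{-1}z=(2c_k)^{-1}\,w\cdot\mathbf k^{-1}w$. Since
$|w|\ge c_k|z|$ and $|\delta w|\lesssim a_k|z|$, (A2) and (A3) show that
the logarithm of this expression has variation $\lesssim a_k/c_k$. Now
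\eqref{dtheta} follows from
$\delta\Theta_k=-\Theta_k\,\delta(\Theta_k^{-1})\,\Theta_k$.

Up to the factor $1/(v\cdot e)$, whose logarithm has bounded variation
along $Y_i$, $\cJ$ is the determinant of the product \eqref{prod} applied
to $\binom01$. Each right part of this product equals $\binom V1$ times
an invertible matrix, with $V\ge0$. Indeed, $V=0$ at the start, $\sP_k$
replaces $V$ by $V+u_k$, and $\sK_k$ replaces it by
$(V^{-1}+\Theta_k)^{-1}$. As a function of $u_k$ alone, or of $\Theta_k$
alone, the determinant is therefore proportional, respectively, to
\[
\det\big((A_{k+1}+\Theta_{k+1})^{-1}+u_k+V\big)\qquad\text{or}\qquad
\det\big(A_k+\Theta_k+V^{-1}\big),
\]
with the appropriate $V$ in each case. The contribution of $u_k$ to
$\delta\log\cJ$ is thus at most $|\delta u_k|\tr A_k$ in absolute value.
That of $\Theta_k$ is
$\tr\big((A_k+\Theta_k+V^{-1})^{-1}\delta\Theta_k\big)$, whose absolute
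value is $\lesssim a_k/c_k$ by \eqref{dtheta}. Using \eqref{A},
\eqref{dq} and $c_j^{-1/2}c_l^{-1}\le c_j^{-3/2}+c_l^{-3/2}$, we get
\[
\|d\log\cJ\|_*\lesssim\sum_{k=0}^n b_k\sum_{j\ge k}\theta^jc_j^{-1/2}
\lesssim\sum_{j=0}^n\theta^j\sum_{l\le j+K_3}
\big(c_j^{-3/2}+c_l^{-3/2}\big).
\]
The map from $W_n$ to the $l$-th dispersing collision is at most
$(1+L/r)$-to-one, locally carries $dy\,dp$ to $c\,dq\,dv$, and reaches
$\lesssim l+1$ cells. Since $c^{-1/2}$ is integrable on the hemisphere,
$\int_{W_n}c_l^{-3/2}\lesssim l+1$. Hence
\[
\int_{W_n}\|d\log\cJ\|_*\lesssim\sum_{j\ge0}\theta^j(j+1)^2\lesssim1 .
\]

\paragraph{The cut-off.}
We may assume that each $\Sigma_j$ in Lemma~\ref{sing} is the zero set of
a $C^1$ function $g_j$ on an open set, with $dg_j\ne0$. On $\Sigma_j$ put
$\nu:=dg_j/|dg_j|$, and define the bounded function
\[
\beta_j(x):=\limsup_{W_n\ni x'\to x}\ \max_i|\nu(x)(Y_i(x'))| .
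\]
If $x\in Z_j\setminus W_n$, then $\nu(x)=\pm[J_x,\cdot\,]/|J_x|$. Evaluate
the symplectic form at a time $s$ just before $t(x)$. For $x'$ near $x$
we have $s<t_n(x')$, so \eqref{decay} holds at time $s$ along the
trajectory of $x'$. Letting $x'\to x$ and then $s\uparrow t(x)$, where the
$\xi$-component of $J_x$ vanishes, we obtain
$\beta_j(x)\lesssim e^{-\lambda t(x)}/|J_x|$. By Lemma~\ref{sing}(b),
\begin{equation}\label{tail}
\sum_j\int_{Z_j\setminus W_n}\beta_j\,d\cH\lesssim
\sum_{k\ge0}(k+1)e^{-\lambda k}\lesssim1 .
\end{equation}

Fix a small $\gamma>0$. The set $\Gamma:=W'\setminus W_n$ is compact and
contained in $Z$. Choose compact sets $\Gamma_j\subset\Gamma\cap Z_j$ with
$\cH(\Gamma\setminus\bigcup_j\Gamma_j)<\gamma$. Cover
$\Gamma\setminus\bigcup_j\Gamma_j$ by open balls of radii $\rho\le1$ with
$\sum\rho^{2m-1}\lesssim\gamma$. For each ball take a cut-off that is $0$
on it, is $1$ outside the doubled ball, and has gradient
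$\lesssim1/\rho$. Summed over these cut-offs, both $\int(1-\chi)$ and
$\int\|d\chi\|_*$ are $\lesssim\gamma$.

For $\Gamma_j$ take $\chi_j:=1-\varphi_j\,\psi(g_j/s)$. Here
$\psi:\R\to[0,1]$ is a smooth bump, equal to $1$ near $0$, of total
variation $2$. The smooth function $\varphi_j$ takes values in $[0,1]$,
equals $1$ near $\Gamma_j$, and has compact support so close to
$\Gamma_j$ that
$\int_{\Sigma_j\setminus\Gamma_j}\varphi_j\,d\cH<2^{-j}\gamma$. As $s\to0$
we have $\int(1-\chi_j)\to0$, and the coarea formula and Fatou's lemma
give
\[
\limsup_{s\to0}\int_{W_n}\|d\chi_j\|_*\le
2\int_{\Sigma_j}\varphi_j\beta_j\,d\cH\lesssim
\int_{\Gamma_j}\beta_j\,d\cH+2^{-j}\gamma .
\]
For each $j$, fix $s$ so small that both limiting bounds hold with error
at most $2^{-j}\gamma$.

The interiors of the zero sets of all these cut-offs cover $\Gamma$, so
finitely many of them do. Let $\chi$ be the product of those finitely
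many. It vanishes near $\Gamma$ and satisfies
$\int(1-\chi)\lesssim\gamma$. By \eqref{tail},
$\int_{W_n}\|d\chi\|_*\lesssim1$. In view of \eqref{two}, taking $\gamma$
small enough completes the proof. \qed

\end{document}
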